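\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\lay}{\mathbin{\blacktriangleright}}
\newcommand{\gimp}{\mathbin{-\mkern-6mu\blacktriangleright}}
\newcommand{\limp}{\mathbin{\blacktriangleright\mkern-6mu-}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\IH}{\mathrm{ILGL}_{\mathrm{H}}}
\newcommand{\IW}{\mathrm{ILGL}_{\mathrm{W}}}
\newcommand{\IWL}{\mathrm{ILGL}_{\mathrm{WL}}}
\newcommand{\IS}{\mathrm{ILGL}_{\mathrm{S}}}

\title{Layered Graph Logics:\\ Completeness and its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
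\noindent Layered graphs are a standard device in systems modelling, and layered graph logics are bunched logics designed to describe them. Docherty and Pym proved the intuitionistic logic ILGL complete for a semantics in which the graph may be infinite, only selected subgraphs count as states, and the states carry an arbitrary preorder. They left completeness of the classical logic LGL open. We show that ILGL remains complete when the graph is finite and every subgraph is a state. We then axiomatize the logics of the subgraph and supergraph orders, on all graphs and on finite graphs, and show that these logics and ILGL are PSPACE-complete. In the remaining cases no effective proof system is sound and complete. For LGL, and for either order when every subgraph is a state, validity is $\Pi^0_1$-complete on finite graphs, and on arbitrary graphs it is many-one equivalent to validity in full second-order logic.
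\end{abstract}

\section{Introduction}

Communication networks, transport systems and security architectures are often understood by dividing them into layers. When the system is drawn as a directed graph, one subgraph lies over another if designated edges run from the first to the second and none run back. Collinson, McDonald and Pym \cite{CMP14} introduced a logic, LGL, for this notion. It is a bunched logic: alongside the classical connectives it has a multiplicative conjunction $\lay$, read `is layered over', and the two implications that residuate it. They proved LGL complete for a class of algebras.

A modeller needs more than algebraic completeness, since an unprovable formula ought to fail on some graph. Docherty and Pym \cite{DP18} obtained such a theorem for the intuitionistic variant ILGL. Their semantics allows three freedoms, and their proof uses each of them. The graph may be infinite. The states need only form an \emph{admissible} set of subgraphs, and they note that their construction fails if all subgraphs must be states. Finally, the preorder on states need have nothing to do with the graph. The canonical choices of order are the subgraph and supergraph relations \cite[\S 2.1]{DP19}, while equality gives the semantics of LGL. Completeness of LGL for graphs is left open in \cite{DP18}, as is the complexity of ILGL.

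In this paper, we determine the effect of withdrawing any combination of these freedoms. Figure~\ref{fig:results} gives the results. Its top left entry is the theorem of \cite{DP18}. The system $\IH$ is their Hilbert system, $\IW$ adds weakening for $\lay$, $\IWL$ further adds two L\"ob axioms, and $\IS$ adds a single axiom to $\IH$. All four are PSPACE-complete. An entry `SO' means that validity is many-one equivalent to validity in full second-order logic. Neither these entries nor the $\Pi^0_1$-complete ones are recursively enumerable. In particular, the completeness problem for LGL has a negative answer, whatever effective proof system is chosen.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{admissible sets of states} & \multicolumn{2}{c}{all subgraphs are states}\\
order & all graphs & finite graphs & all graphs & finite graphs\\ \hline
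arbitrary & $\IH$ & $\IH$ & $\IH$ & $\IH$\\
subgraph & $\IW$ & $\IWL$ & SO & $\Pi^0_1$-complete\\
supergraph & $\IS$ & $\IS$ & SO & $\Pi^0_1$-complete\\
equality (LGL) & SO & $\Pi^0_1$-complete & SO & $\Pi^0_1$-complete
\end{tabular}
\caption{{\bf The logics of layered graphs} (Theorems \ref{thm:complete} and \ref{thm:degree})}
\label{fig:results}
\end{figure}

Several lines of earlier work bear on these results. As a deductive system, ILGL is the non-associative Lambek calculus over intuitionistic logic. Its decidability is shown in \cite{DP18} using finite algebras, and P\l{}aczek \cite{Pla25} gives an exponential time bound that also covers deduction from assumptions. Lin and Ma \cite{LM16} prove PSPACE-completeness for the Boolean counterpart. These results concern algebras rather than graphs.

On the negative side, propositional separation logic \cite{BK14} and the logic BI \cite{GJKR26} are undecidable, but both have an associative conjunction. Kuncak and Rinard \cite{KR04} show that adding a spatial conjunction to first-order logic yields second-order logic; our languages have no quantifiers. Medvedev's logic, the intuitionistic logic of the non-empty subsets of a finite set under reverse inclusion, was recently proved undecidable by Almeida and Knudstorp \cite{AK26} and by Pawlowski \cite{Paw26}. Such frames occur inside our supergraph models, and the $\Pi^0_1$-complete entry in the supergraph row should be regarded as a variant of their theorem.

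We proceed as follows. Section~\ref{sec:logics} recalls the semantics and introduces the new axioms. Section~\ref{sec:complete} proves the completeness theorems, by first building relational countermodels and then representing them by graphs. Section~\ref{sec:complexity} extracts the complexity bound. Section~\ref{sec:undec} gives the reductions from second-order logic, and Section~\ref{sec:concl} suggests further work.

\section{Layered graph logics}\label{sec:logics}

\subsection{Graphs and Scaffolds}

Graphs are directed, and subgraphs need not be induced. We identify a set of vertices with the edgeless graph on it. Fix a graph $\G$ and a set $\E\subseteq E(\G)$. For subgraphs $H$ and $K$, the composition $H\at K$ is defined iff their vertex sets are disjoint, some $\E$-edge runs from $V(H)$ to $V(K)$, and none runs from $V(K)$ to $V(H)$. It then consists of $H$, $K$ and all $\E$-edges from $V(H)$ to $V(K)$, which we call its \emph{crossing edges}.

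\begin{defi}[Scaffold \cite{DP18}]
A set $X$ of subgraphs is \emph{admissible} if, whenever $H\at K$ is defined, $H\at K\in X$ iff both $H,K\in X$. A \emph{scaffold} $(\G,\E,X,\preccurlyeq)$ has $X$ admissible and $\preccurlyeq$ a preorder on $X$. It is \emph{finite} if $\G$ is finite, and \emph{full} if $X$ contains every subgraph. It is a \emph{subgraph}, \emph{supergraph} or \emph{classical} scaffold if $\preccurlyeq$ is $\subseteq$, $\supseteq$ or $=$, respectively.
\end{defi}

\subsection{The logic ILGL and three extensions}

Formulae are built from variables, $\top$ and $\bot$ by $\wedge,\vee,\to$ and the multiplicatives $\lay,\gimp,\limp$. We put $\neg\varphi=\varphi\to\bot$, and $\to$ and $\leftrightarrow$ bind most weakly. A \emph{frame} $(P,\le,R)$ is a non-empty preordered set with a ternary relation. Variables denote up-sets, $\top,\bot,\wedge,\vee$ are evaluated pointwise, and
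\[
\begin{array}{lcl}
p\vDash\varphi\to\psi &\text{iff}& q\ge p \text{ and } q\vDash\varphi \text{ imply } q\vDash\psi,\\
p\vDash\varphi\lay\psi &\text{iff}& Rabc,\ c\le p,\ a\vDash\varphi \text{ and } b\vDash\psi \text{ for some } a,b,c,\\
p\vDash\varphi\gimp\psi &\text{iff}& a\ge p,\ Rabc \text{ and } b\vDash\varphi \text{ imply } c\vDash\psi,\\
p\vDash\varphi\limp\psi &\text{iff}& a\ge p,\ Rbac \text{ and } b\vDash\varphi \text{ imply } c\vDash\psi.
\end{array}
\]
Every formula then denotes an up-set, a property called \emph{persistence}. A scaffold is read as the frame on $X$ in which $RHKL$ iff $H\at K=L$.\footnote{The graph clauses for $\gimp$ and $\limp$ are printed in \cite{DP18} with the antecedent evaluated at the other factor. We follow the relational semantics, tableaux rules and soundness proof of that paper.} A formula is \emph{valid} on a class of scaffolds if it holds at all their states under all valuations.

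A \emph{layered Heyting algebra} is a Heyting algebra with operations such that $a\lay b\le c$ iff $a\le b\gimp c$ iff $b\le a\limp c$. The Hilbert system $\IH$ of \cite{DP18} derives $\varphi\vdash\psi$ exactly when $\varphi\le\psi$ holds in all such algebras, and its rules are sound in every frame. A formula $\varphi$ is \emph{provable} if $\top\vdash\varphi$ is derivable.

\begin{defi}[Extensions of $\IH$]
Consider the axiom schemes
\begin{gather*}
\varphi\lay\psi\vdash\varphi\wedge\psi, \tag{W}\\
(\top\gimp\psi)\to\psi\vdash\psi,\qquad(\top\limp\psi)\to\psi\vdash\psi, \tag{L}\\
\bigl(\varphi\wedge(\psi\gimp(\xi_1\vee\xi_2\vee\xi_3))\bigr)\lay\psi\ \vdash\
((\varphi\wedge\xi_1)\lay\psi)\vee(\varphi\lay(\psi\wedge\xi_2))\vee\xi_3. \tag{S}
\end{gather*}
The systems $\IW$, $\IWL$ and $\IS$ extend $\IH$ by (W), by (W) and (L), and by (S), respectively.
\end{defi}

The schemes (L) have the form of the strong L\"ob axiom of intuitionistic provability logic \cite{VZ19}. The Lindenbaum algebra of each system is a layered Heyting algebra satisfying its axioms. We use the representation theorem for these algebras in the following form.

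\begin{prop}[{\cite[\S 4.2]{DP18}}]\label{prop:filters}
Let $x,y,z$ range over the prime filters of a layered Heyting algebra, and write $Rxyz$ if $a\lay b\in z$ for all $a\in x$ and $b\in y$.
\begin{enumerate}
\item If $a\to b\notin x$, then some $y\supseteq x$ contains $a$ and omits $b$.
\item If $a\lay b\in z$, then $Rxyz$ for some $x\ni a$ and $y\ni b$.
\item If $a\gimp b\notin x$, then $Rxyz$ for some $y\ni a$ and $z\not\ni b$. The same holds for $\limp$, with $Ryxz$. \qed
\end{enumerate}
\end{prop}

The order steps in the semantic clauses are absent from (2) and (3) because $R$ is antitone in its first two arguments and monotone in its third.

\section{Soundness \& Completeness}\label{sec:complete}

We begin with soundness of the new axioms.

\begin{lem}[Soundness]\label{lem:sound}
{\rm(W)} holds on subgraph scaffolds, {\rm(L)} on finite subgraph scaffolds, and {\rm(S)} on supergraph scaffolds.
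\end{lem}
\begin{proof}
For (W), $K\at L\subseteq H$ gives $K,L\subseteq H$, and persistence applies.

For (L), suppose $H$ satisfies $(\top\gimp\psi)\to\psi$ but not $\psi$. Take a maximal state $H'\supseteq H$ refuting $\psi$. Any composition of states $L\at K$ with $L\supseteq H'$ properly contains $H'$, and so satisfies $\psi$. Hence $H'\vDash\top\gimp\psi$, and therefore $H'\vDash\psi$, a contradiction. The other scheme is symmetric.

For (S), let $H\subseteq K\at L$ witness the left-hand side. Then $K\at L$ satisfies some $\xi_i$, and so do its subgraphs $K$, $L$ and $H$.
\end{proof}

\subsection{Types and Witnesses}

Fix one of the four systems, $\Lambda$, and a formula $\chi$ with set of subformulae $\Phi$. Let $d(\varphi)$ be the nesting depth of multiplicatives in $\varphi$. All formulae in the next definitions range over $\Phi$.

\begin{defi}[Type]
A \emph{type} is a set $\tau\subseteq\Phi$ that respects the truth tables of $\top,\bot,\wedge,\vee$ and is closed under modus ponens for $\to$. A triple $(\alpha,\beta,\gamma)$ of types is \emph{compatible} if
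\begin{enumerate}
\item $\varphi\in\alpha$ and $\psi\in\beta$ imply $\varphi\lay\psi\in\gamma$, whenever $\varphi\lay\psi\in\Phi$;
\item $\varphi\gimp\psi\in\alpha$ and $\varphi\in\beta$ imply $\psi\in\gamma$;
\item $\varphi\limp\psi\in\beta$ and $\varphi\in\alpha$ imply $\psi\in\gamma$;
\item $\alpha\cup\beta\subseteq\gamma$ if $\Lambda$ has (W), and $\gamma\subseteq\alpha\cap\beta$ if $\Lambda=\IS$.
\end{enumerate}
\end{defi}

\begin{defi}[Demand / witness]
The \emph{demands} of a type $\tau$ are the formulae $\varphi\lay\psi\in\tau$ and the implications, of all three kinds, in $\Phi\setminus\tau$.

A \emph{witness} for $\varphi\lay\psi$ is a compatible triple $(\alpha,\beta,\gamma)$ with $\varphi\in\alpha$, $\psi\in\beta$ and $\gamma\subseteq\tau$. A witness for an implication $\xi$ is either a \emph{deferral}, meaning a type $\gamma\supsetneq\tau$ that omits $\xi$, or one of the following \emph{direct} witnesses:
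\begin{itemize}
\item for $\varphi\to\psi$, the type $\tau$ itself, provided $\varphi\in\tau$ and $\psi\notin\tau$;
\item for $\varphi\gimp\psi$, a compatible $(\tau,\beta,\gamma)$ with $\varphi\in\beta$ and $\psi\notin\gamma$;
\item for $\varphi\limp\psi$, a compatible $(\beta,\tau,\gamma)$ with $\varphi\in\beta$ and $\psi\notin\gamma$.
\end{itemize}
When $\Lambda=\IWL$, we also require $\gamma\ne\tau$ in the last two cases.
\end{defi}

\begin{lem}\label{lem:S}
In a layered Heyting algebra satisfying {\rm(S)}, if $Rxyz$ then $Rx'y'z'$ for some prime filters $x'\supseteq x$, $y'\supseteq y$ and $z'\subseteq x'\cap y'\cap z$.
\end{lem}
\begin{proof}
By Zorn's lemma, extend $(x,y)$ to a maximal pair of filters $(x',y')$ such that $a\lay b\in z$ for all $a\in x'$ and $b\in y'$. By maximality, $c\notin x'$ iff $(a\wedge c)\lay b\notin z$ for some $a\in x'$ and $b\in y'$, and symmetrically for $y'$. Since $\lay$ preserves finite joins in each argument and $z$ is prime, it follows that $x'$ and $y'$ are prime.

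By the prime filter theorem, it remains to show that the filter generated by these elements $a\lay b$ misses the ideal generated by the complements of $x'$, $y'$ and $z$. If not, then $a\lay b\le c_1\vee c_2\vee c_3$ for some $a\in x'$, $b\in y'$, $c_1\notin x'$, $c_2\notin y'$ and $c_3\notin z$. Decreasing $a$ and $b$ within their filters, we may assume that $(a\wedge c_1)\lay b$ and $a\lay(b\wedge c_2)$ lie outside $z$. As $a\le b\gimp(c_1\vee c_2\vee c_3)$, axiom (S) puts $a\lay b$ below a join of three elements outside $z$. This contradicts $a\lay b\in z$.
\end{proof}

\begin{lem}\label{lem:types}
If $\chi$ is not provable in $\Lambda$, then there is a set $\mathcal T$ of types, one of which omits $\chi$, such that every demand of a member of $\mathcal T$ has a witness made of members of $\mathcal T$.
\end{lem}
\begin{proof}
For a prime filter $x$ of the Lindenbaum algebra of $\Lambda$, the formulae of $\Phi$ whose classes lie in $x$ form a type. Let $\mathcal T$ consist of these types. Some prime filter omits $\chi$. If $Rxyz$, then the types of $x,y,z$ satisfy conditions (1)--(3) of compatibility, by residuation. Under (W) we also have $x\cup y\subseteq z$. So Proposition~\ref{prop:filters} supplies all witnesses for $\IH$ and $\IW$. In every system it supplies a direct witness or a deferral for each demand $\varphi\to\psi$.

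For $\IS$, apply Lemma~\ref{lem:S} to each triple given by Proposition~\ref{prop:filters}. The new triple has compatible types, and it witnesses a $\lay$-demand if the old one was chosen for it. For a demand $\varphi\gimp\psi$ at $x$ we obtain $Rx'y'z'$ with $x'\supseteq x$, $\varphi\in y'$ and $\psi\notin z'$, so that $\varphi\gimp\psi\notin x'$. This is a direct witness if $x$ and $x'$ have the same type, and gives a deferral otherwise.

For $\IWL$, let $Rxyz$ with $\varphi\gimp\psi\notin x$, $\varphi\in y$ and $\psi\notin z$. By (L),
\[
(\varphi\gimp\psi)\to\psi\ \le\ (\top\gimp\psi)\to\psi\ \le\ \psi .
\]
Hence some prime filter $z'\supseteq z$ contains $\varphi\gimp\psi$ and omits $\psi$. Then $Rxyz'$, and $x$ and $z'$ have different types. In both systems, $\limp$ is treated symmetrically.
\end{proof}

\subsection{Relational Countermodels}

We unravel the witnesses into a frame. Two counters limit the unravelling, since under (W) a false formula $\varphi\lay\psi$ constrains compositions nested arbitrarily far below the state at which it fails.

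\begin{defi}[Position]\label{def:position}
A \emph{position} is a triple $(\tau,N,m)$, where $\tau$ is a type and $0\le m\le N\le d(\chi)$. We put $n=\max(m,N-1)$. Relative to a choice of witnesses for the demands mentioned below, its \emph{successors} are:
\begin{enumerate}
\item[(i)] $(\tau,n,n)$;
\item[(ii)] if $m\ge1$, for each $\lay$-demand, with witness $(\alpha,\beta,\gamma)$, the positions $(\alpha,N,m-1)$, $(\beta,N,m-1)$ and $(\gamma,N,m-1)$;
\item[(iii)] if $m=N$, for each implication demand $\xi$ with $d(\xi)\le N$: for a deferral $\gamma$, the position $(\gamma,N,N)$; for a direct witness of $\to$, nothing; for a direct witness of $\gimp$ or $\limp$, the positions $(\beta,N,N-1)$ and $(\gamma,N,N')$.
\end{enumerate}
Here $N'=N$ if $\Lambda$ has (W), and $N'=N-1$ otherwise. A \emph{refutation set} is a set $\mathcal S$ of positions that contains some $(\tau,d(\chi),d(\chi))$ with $\chi\notin\tau$, and in which every member has a choice of witnesses whose successors all lie in $\mathcal S$.
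\end{defi}

If $\chi$ is unprovable, then the positions with types in the set $\mathcal T$ of Lemma~\ref{lem:types} form a refutation set.

Given a refutation set, fix the choices of witnesses. We grow a tree of nodes $p$, each labelled by a position $(\tau_p,N_p,m_p)\in\mathcal S$ and marked \emph{simple} or \emph{composite}. The root is simple and carries the position $(\tau,d(\chi),d(\chi))$ omitting $\chi$. There are three ways to add children to a node $p$:
\begin{itemize}
\item \textbf{Up} adds a simple node $q$ and declares $p\le q$.
\item \textbf{Down} adds simple nodes $a,b$ and a composite node $c$, and declares $Rabc$ and $c\le p$.
\item \textbf{Side}, for simple $p$ only, adds a simple node $b$ and a composite node $c$, and declares either $Rpbc$ or $Rbpc$.
\end{itemize}
Call $p$ \emph{principal} if it is simple and $m_p=N_p$. Expand the nodes in breadth-first order. At every node make one Down move for each witness in (ii). At a non-principal node make an Up move for (i). At a principal node make an Up move for each deferral in (iii), and a Side move for each direct multiplicative witness in (iii). New nodes carry the corresponding successors.

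For each triple $Rabc$, declare also $a,b\le c$ if $\Lambda$ has (W), and $c\le a,b$ if $\Lambda=\IS$. Let $\le$ be the preorder generated by all these declarations. We call the resulting frame the \emph{unravelling}. Inspection of the moves gives
\begin{align}
&p\le q \text{ implies } \tau_p\subseteq\tau_q,\ m_p\le m_q \text{ and } N_p\ge N_q; \label{eq:order}\\
&Rabc \text{ implies } (\tau_a,\tau_b,\tau_c) \text{ is compatible},\ N_a=N_b=N_c \text{ and } m_c\ge\max(m_a,m_b)-1. \label{eq:triple}
\end{align}
Let a variable hold at $p$ iff it belongs to $\tau_p$.

\begin{lem}\label{lem:truth}
The root of the unravelling refutes $\chi$. The unravelling is finite if $\Lambda\ne\IW$.
\end{lem}
\begin{proof}
We prove, by simultaneous induction on $\xi\in\Phi$, that
\begin{itemize}
\item[(T)] if $\xi\in\tau_p$ and $d(\xi)\le m_p$, then $p\vDash\xi$;
\item[(F)] if $\xi\notin\tau_p$ and $d(\xi)\le n_p$, then $p\nvDash\xi$.
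\end{itemize}
The cases of variables, constants, $\wedge$ and $\vee$ are immediate.

\emph{(T) for $\varphi\to\psi$.} Let $q\ge p$ satisfy $\varphi$. We have $d(\xi)\le m_q\le n_q$, so $\varphi\in\tau_q$ by (F). Then $\psi\in\tau_q$, and $q\vDash\psi$ by (T).

\emph{(T) for $\varphi\lay\psi$.} Here $m_p\ge1$. Apply (T) to the two simple nodes added by the Down move for this demand.

\emph{(T) for $\varphi\gimp\psi$.} Let $a\ge p$, $Rabc$ and $b\vDash\varphi$. Both $\varphi$ and $\psi$ have depth at most $m_a-1$. By \eqref{eq:triple}, $m_a-1\le N_b-1\le n_b$ and $m_a-1\le m_c$. So $\varphi\in\tau_b$ by (F), $\psi\in\tau_c$ by compatibility, and $c\vDash\psi$ by (T). The case of $\limp$ is symmetric.

\emph{(F) for $\varphi\lay\psi$.} Suppose $Rabc$, $c\le p$, $a\vDash\varphi$ and $b\vDash\psi$. Both $\varphi$ and $\psi$ have depth at most $N_p-1\le N_c-1\le\min(n_a,n_b)$. By (F), $\varphi\in\tau_a$ and $\psi\in\tau_b$. Hence $\xi\in\tau_c\subseteq\tau_p$, a contradiction.

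\emph{(F) for implications.} Some principal node $q\ge p$ carries $(\tau_p,n_p,n_p)$. Follow the deferrals of $\xi$ upwards from $q$. The types increase strictly, so we reach a principal node, still with $N=m=n_p$, at which the witness is direct. If $\xi=\varphi\to\psi$, this node satisfies $\varphi$ and refutes $\psi$ by induction. Otherwise its Side move gives nodes $b,c$ with $m_b,n_c\ge n_p-1$, so that $b\vDash\varphi$ and $c\nvDash\psi$ by induction. In either case $p\nvDash\xi$.

In particular, the root refutes $\chi$. For finiteness, note that the tree branches finitely. From parent to child, either $(N,m)$ decreases lexicographically, or it is unchanged and the type does not shrink. If $\Lambda\ne\IW$, the whole position is unchanged only when a composite node passes to a simple child by an Up move. That cannot happen twice in succession, so the tree has finite height.
\end{proof}

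\subsection{Graph Countermodels}

When the preorder is unconstrained, edges running in both directions suppress all unwanted compositions.

\begin{lem}\label{lem:full}
A formula refuted in a (finite) frame is refuted in a (finite) full scaffold.
\end{lem}
\begin{proof}
Given $(P,\le,R)$, take as vertices the elements of $P$ and two new vertices $u_t,v_t$ for each $t\in R$. Let $\E=E(\G)$ contain all ordered pairs of distinct vertices except the pairs $(v_t,u_t)$. If $H\at K$ is defined, then every pair in the non-empty set $V(K)\times V(H)$ is one of these exceptions. So the only compositions are the graphs $\{u_t\}\at\{v_t\}$.

Choose a map $f$ from the subgraphs onto $P$ that sends $\{p\}$ to $p$ and, for $t=(a,b,c)$, sends $\{u_t\}$, $\{v_t\}$ and $\{u_t\}\at\{v_t\}$ to $a$, $b$ and $c$. Put $H\preccurlyeq K$ iff $f(H)\le f(K)$, and pull the valuation back along $f$. Compositions correspond bijectively to triples in $R$, so induction gives $H\vDash\varphi$ iff $f(H)\vDash\varphi$.
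\end{proof}

For the other two orders, each move must be realized by actual inclusions, without creating compositions that the unravelling lacks. We use the step-by-step method of modal logic (cf.\ \cite{BRV01}). For the rest of this section, $\G$ is loop-free and $\E=E(\G)$.

Two vertices of a subgraph $H$ are \emph{tied} in $H$ if $\G$ has edges between them in both directions, or has an edge between them that $H$ lacks. A non-empty subgraph is \emph{rigid} if its vertices are connected by ties. If $H=K\at L$, then vertices tied in $H$ lie in the same factor. Hence a rigid graph has no decomposition. A composition of two rigid graphs has only the given decomposition, since factors are induced subgraphs and a crossing edge determines their order.

\begin{defi}[Network]
A \emph{network} is a set $X$ of subgraphs of a graph $\G$ such that:
\begin{itemize}
\item[(N1)] if $H,K\in X$ and $H\at K$ is defined, then $H$ and $K$ are rigid and $H\at K\in X$; moreover, every non-rigid member arises in this way;
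\item[(N2)] if $H,K\in X$ and $V(H)\subseteq V(K)$, then $H\subseteq K$;
\item[(N3)] each rigid $H\in X$ has a \emph{marker}, a vertex $u$ such that $H$ is the only $K\in X$ with $u\in V(K)\subseteq V(H)$.
\end{itemize}
\end{defi}

By the preceding remarks, (N1) implies that $X$ is admissible. It also implies that the vertex set of each member induces a weakly connected subgraph of $\G$.

An \emph{extension} of a network enlarges $\G$ to $\G'$ and each member $K$ to a member $K'$ of a new network, in such a way that $\G$ and $K$ are the subgraphs that $\G'$ and $K'$ induce on the old vertices. We require $K\mapsto K'$ to preserve and reflect inclusions and compositions, and to preserve rigidity.

\begin{lem}[Extension]\label{lem:extension}
Let $H$ belong to a network on a finite graph. There are finite extensions whose new members are exactly:
\begin{itemize}
\item[(a)] a rigid $A\supset H'$;
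\item[(b)] if $H$ is rigid, a rigid $B$ and the graph $H'\at B$ (or, if preferred, $B\at H'$);
\item[(c)] rigid $A,B$ and the graph $A\at B\subset H'$;
\item[(d)] a rigid $A\subset H'$;
\item[(e)] rigid $A,B$ and the graph $A\at B\supset H'$.
\end{itemize}
In each case there is no new composition other than the one displayed. Inclusion in the new network is generated by the old inclusions, the displayed inclusion, and the inclusions of factors in their composition.
\end{lem}
\begin{proof}
To \emph{join} two vertices means to add edges between them in both directions. Subgraphs that contain one each of two joined vertices cannot be composed. Throughout, $K$ ranges over the old members.

(a) Add a vertex $w$ joined to all old vertices. Put $K'=K$, and let $A$ be $H$ together with $w$. Then $A$ is rigid, has marker $w$, composes with no member and lies in no other member. Also $V(K)\subseteq V(A)$ iff $K\subseteq H$.

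(b) Let $u$ be the marker of $H$. Add a vertex $w$ joined to all old vertices outside $H$, and add the edge $(u,w)$. Put $K'=K$ and $B=\{w\}$, with marker $w$. If $K$ composes with $B$, then $u\in V(K)\subseteq V(H)$, so $K=H$; and $H\at B$ is defined. Any $K$ disjoint from $H\at B$ has a vertex joined to $w$, so $H\at B$ composes with no member. Finally, no $K$ contains $w$, and $V(K)\subseteq V(H\at B)$ iff $K\subseteq H$. For $B\at H$, use the edge $(w,u)$ instead.

(c) For each $v\in V(H)$, add vertices $v^1,v^2$, join both to $v$, and add the edge $(v^1,v^2)$. For each edge $(u,v)$ of $\G$ with $u,v\in V(H)$, add $(u^1,v^1)$ and $(u^2,v^2)$. Let $\pi$ fix the old vertices and send $v^1,v^2$ to $v$. Give $K'$ the vertex set $\pi^{-1}V(K)$, and those edges of $\G'$ on this set that $\pi$ collapses to a vertex or maps into $E(K)$.

Every edge of $\G'$ is collapsed by $\pi$ or mapped to an edge of $\G$, and all old edges survive. It follows that $K_1'\at K_2'$ is defined iff $K_1\at K_2$ is, and that it then equals $(K_1\at K_2)'$. Inclusions are preserved and reflected. Old ties persist and each $v^i$ is tied to $v$, so rigidity is preserved.

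Let $A$ and $B$ be the edgeless graphs on $\{v^1: v\in V(H)\}$ and $\{v^2: v\in V(H)\}$. They are rigid because $V(H)$ is weakly connected in $\G$. The composition $A\at B$ is defined and its edges are the $(v^1,v^2)$, so $A\at B\subset H'$. If $K'$ is disjoint from one of the three new members, then $K$ is disjoint from $H$, and no edge connects $K'$ to that member. So there are no other new compositions. The vertex set of a new member lies in $V(K')$ iff $H\subseteq K$. New members have no old vertices, so they contain no $K'$, and old markers remain markers. Any vertex of $A$ or $B$ is a marker for it.

(d) Repeat (c), omitting the vertices $v^2$.

(e) For each $v\in V(H)$, add a vertex $v^*$ and the edge $(v,v^*)$. Obtain $K'$ from $K$ by adding $v^*$ as an isolated vertex for each $v\in V(K)\cap V(H)$. This preserves and reflects inclusions and compositions. It preserves rigidity, because the missing edge ties $v^*$ to $v$.

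Now add a vertex $w_A$ joined to all old vertices, and a vertex $w_B$ joined to all the $v^*$ and to all old vertices outside $H$. Let $A$ be the old graph $H$ together with $w_A$, and let $B$ be the edgeless graph on the $v^*$ and $w_B$. They are rigid, with markers $w_A$ and $w_B$. The only edges between them are the $(v,v^*)$, so $A\at B$ is defined and contains $H'$. If $K'$ is disjoint from a new member, then $K$ is disjoint from $H$, and its vertices are joined to both $w_A$ and $w_B$. So there are no other new compositions. No $K'$ contains $w_A$ or $w_B$. Finally, $V(K')\subseteq V(A\at B)$ iff $K\subseteq H$, and in that case $K'$ meets both $A$ and $B$, so it lies in neither.

In (a), (b) and (e), every new member has a vertex outside all the $K'$, so old markers again remain markers.
\end{proof}

\begin{lem}\label{lem:represent}
If $\Lambda$ has {\rm(W)}, the unravelling is isomorphic to the frame of a subgraph scaffold. If $\Lambda=\IS$, it is isomorphic to the frame of a supergraph scaffold. The scaffold is finite if the unravelling is.
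\end{lem}
\begin{proof}
Represent the root by a one-vertex graph and follow the moves, representing simple nodes by rigid graphs. For the subgraph order, realize Up, Side and Down by parts (a), (b) and (c) of Lemma~\ref{lem:extension}. For the supergraph order, use (d), (b) and (e). At each stage the order and the compositions are exactly those generated by the moves so far.

If there are infinitely many moves, take the union of the ambient graphs and, for each node, the union of the graphs representing it. Each stage is induced in all later ones. So an inclusion or an equation $H\at K=L$ holds in the limit iff it holds at all sufficiently late stages, and likewise for definedness of $H\at K$. Ties persist, so limits of rigid graphs are rigid. Thus (N1) holds in the limit, which is therefore admissible and has the required frame.
\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
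Let $\chi$ be a formula.
\begin{enumerate}
\item $\IH$ proves $\chi$ iff $\chi$ is valid on all scaffolds, iff it is valid on finite full scaffolds.
\item $\IW$ proves $\chi$ iff $\chi$ is valid on subgraph scaffolds.
\item $\IWL$ proves $\chi$ iff $\chi$ is valid on finite subgraph scaffolds.
\item $\IS$ proves $\chi$ iff $\chi$ is valid on supergraph scaffolds, iff it is valid on finite supergraph scaffolds.
\end{enumerate}
In each system, $\chi$ is unprovable iff it has a refutation set.
\end{thm}
\begin{proof}
An unprovable formula has a refutation set, by Lemma~\ref{lem:types}. A refutation set yields a countermodel in the stated class, by Lemmas \ref{lem:truth}, \ref{lem:full} and \ref{lem:represent}. A formula with such a countermodel is unprovable, by Lemma~\ref{lem:sound} and the soundness of $\IH$.
\end{proof}

The logics in (2) and (3) differ. The two-element Boolean algebra with $\lay$ read as $\wedge$ satisfies (W), but refutes (L) at $\psi=\bot$.

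\section{Complexity}\label{sec:complexity}

Refutation sets can be explored one branch at a time, in the manner of Ladner's algorithms for modal logic \cite{Lad77}.

\begin{thm}[Complexity]
Provability in each of $\IH$, $\IW$, $\IWL$ and $\IS$ is PSPACE-complete.
\end{thm}
\begin{proof}
Consider the following game. The existential player chooses a position $(\tau,d(\chi),d(\chi))$ with $\chi\notin\tau$. In each round she chooses witnesses for the current position, and loses if she cannot. The universal player then chooses a successor. She wins as soon as a position is repeated.

A refutation set gives her a winning strategy. Conversely, the positions reached under a winning strategy form a refutation set, since the strategy supplies witnesses at the first occurrence of each position in a play.

Each move has polynomial size and can be checked in polynomial time. In passing to a different position, either $(N,m)$ decreases lexicographically, or it is unchanged and the type grows. So plays have length $O(|\chi|^3)$. Alternating polynomial time equals PSPACE \cite{CKS81}, which gives the upper bound by Theorem~\ref{thm:complete}.

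Any Heyting algebra becomes a layered Heyting algebra satisfying (W), (L) and (S) if we put $a\lay b=\bot$ and $a\gimp b=a\limp b=\top$. So each system is conservative over intuitionistic propositional logic, which is PSPACE-hard \cite{Sta79}.
\end{proof}

\section{Undecidability}\label{sec:undec}

We turn to the remaining entries of Figure~\ref{fig:results}. An example shows why the classical case behaves differently.

\begin{exa}[A remnant of associativity]
The formula
\[
((p\lay q)\lay r)\ \to\ (p\lay(q\lay r))\vee((p\lay r)\lay q)
\]
is valid on classical scaffolds. Indeed, $(A\at B)\at C$ equals $A\at(B\at C)$ if some $\E$-edge runs from $B$ to $C$, and equals $(A\at C)\at B$ otherwise. But the formula fails in the discretely ordered five-point frame whose only triples are $(a,b,u)$ and $(u,c,w)$. So the Hilbert system for LGL, which adds $\neg\neg\varphi\vdash\varphi$ to $\IH$, is incomplete for graphs.
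\end{exa}

To show that no effective set of axioms repairs this, we put second-order satisfiability into a form that propositional formulae can express.

\subsection{Specifications}

Write $[k]=\{1,\dots,k\}$. Suppose a set $D$ is divided into disjoint \emph{sorts} $D_1,\dots,D_k$. For $I\subseteq[k]$, put $D_I=\bigcup_{i\in I}D_i$. An \emph{$I$-tuple} is a subset of $D_I$ with exactly one element of each $D_i$, $i\in I$.

\begin{defi}[Specification]
A \emph{specification} $\Sigma$ consists of:
\begin{itemize}
\item a number $k\ge5$ and finitely many \emph{atoms} $\alpha$, each with a non-empty scope $I_\alpha\subseteq[k]$;
\item distinguished atoms $\alpha_{12},\alpha_{13},\alpha_{23}$, with scopes $\{1,2\},\{1,3\},\{2,3\}$;
\item finitely many sentences $\forall x_I\exists x_J\,\psi$, where $J=[k]\setminus I$ and $\psi$ is a Boolean combination of atoms, among them $\exists x_{[k]}\top$.
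\end{itemize}
A \emph{sorted structure} is a set $D$ divided into $k$ sorts, in which each atom $\alpha$ is true or false of each $I_\alpha$-tuple. Atoms are evaluated on $[k]$-tuples by restriction. The sentence $\forall x_I\exists x_J\,\psi$ holds if every $I$-tuple extends to a $[k]$-tuple of which $\psi$ is true. A set $S\subseteq D$ is \emph{free} if it contains no tuple of which a distinguished atom is true. A \emph{model} of $\Sigma$ is a sorted structure satisfying its sentences and the condition
\begin{equation}
\text{for every free } S\subseteq D_1\cup D_2 \text{ there is } s\in D_3 \text{ such that } S\cup\{s\} \text{ is free.} \tag{Sep}
\end{equation}
\end{defi}

The sentence $\exists x_{[k]}\top$ makes every sort of a model non-empty.

\begin{lem}[Normal form]\label{lem:normal}
From a second-order sentence $\sigma$ one can compute a specification that has a (finite) model iff $\sigma$ has a (finite) model.
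\end{lem}
\begin{proof}
The first step is the standard reduction to a single powerset (cf.\ \cite{Hin55}). We may assume that $\sigma$ is relational. Call a structure with a unary relation $U$ and a binary relation $\varepsilon$ \emph{standard} if every subset of $U$ has the form $\{x\in U: x\mathrel\varepsilon s\}$. Let $\sigma_1$ be the first-order sentence stating that $U$ includes a non-empty set $U_0$; that for each arity $j$ of a quantified relation variable, $U$ includes a set that $j$ projection relations identify with $U_0^j$; and that $\sigma$ holds on $U_0$ when relations are represented by elements $s$ through $\varepsilon$. Then $\sigma$ has a (finite) model iff $\sigma_1$ has a (finite) standard model.

Add relations $Q_0(x,s)$ and $Q_1(x,s)$, defined as $U(x)\wedge\neg(x\mathrel\varepsilon s)$ and $U(x)\wedge x\mathrel\varepsilon s$. Use equality and extra quantifiers to remove repeated variables from atomic formulae. Then name each subformula by a new relation symbol, with a dummy argument if it has no free variables. This gives finitely many $\forall^*\exists^*$ sentences whose models are the definitional expansions of the models of $\sigma_1$.

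Let $n\ge2$ be the largest arity. Choose $k\ge3n$ such that all variables are among $x_1,\dots,x_k$. The atoms of $\Sigma$ are all the atomic formulae, including equations, on distinct variables from this list. The scope of an atom is the set of indices of its variables. The distinguished atoms are $x_1=x_2$, $Q_0(x_1,x_3)$ and $Q_1(x_2,x_3)$. The sentences are those just obtained, $\exists x_{[k]}\top$ and, for $i\ne j$, the universal closures of
\begin{equation}\label{eq:coherence}
\exists x_j\,(x_i=x_j),\qquad x_i=x_j\leftrightarrow x_j=x_i,\qquad x_i=x_j\to(\alpha\leftrightarrow\alpha[x_j/x_i]),
\end{equation}
where $\alpha$ is an atom containing $x_i$ but not $x_j$. All are padded with dummy quantifiers.

A standard model $M$ gives a sorted structure with $D_i=M\times\{i\}$, which satisfies the sentences. A free subset of $D_1\cup D_2$ has the form $(Y\times\{1\})\cup(Z\times\{2\})$ with $Y\cap Z=\emptyset$. An element $s$ representing $Y\cap U$ then verifies (Sep).

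Conversely, let $D$ be a model of $\Sigma$. By \eqref{eq:coherence}, the equations define a symmetric relation $\approx$ between elements of different sorts. It is transitive on elements of three different sorts, and each element has a neighbour in every other sort. We claim that elements of different sorts in one connected component of $\approx$ are adjacent. If not, transitivity forces a shortest path between them to alternate between two sorts, so it begins $d\approx e\approx d'\approx e'$. Choose $f\approx e$ in a third sort. Transitivity gives $f\approx d$ and $f\approx d'$, then $f\approx e'$, and finally $d\approx e'$. This shortens the path, proving the claim.

Let $M$ be the set of components. Each component meets every sort. By the claim and \eqref{eq:coherence}, the truth value of a relation at a list of elements of distinct sorts is unchanged if an entry is replaced by an element of the same component in an unused sort. As $k\ge3n$, two lists with the same components can both be changed in this way into a third. So the atoms are pulled back from relations on $M$, with equations interpreted as equality. Hence $M$ satisfies the sentences. For $Y\subseteq U$, apply (Sep) to the elements of $D_1$ whose components lie in $Y$ together with the elements of $D_2$ whose components do not. The resulting $s$ represents $Y$, so $M$ is standard. Both constructions preserve finiteness.
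\end{proof}

Fix a specification $\Sigma$. In the reductions below we use the formulae
\[
\Diamond\varphi=\varphi\lay\top,\qquad \delta_0=\top,\qquad \delta_{n+1}=\Diamond\delta_n,\qquad \theta=\top\lay\delta_1 .
\]
A \emph{literal} $\ell$ is an atom or a negated atom; it has scope $I_\ell$ and complement $\bar\ell$. An edge $(u,v)\in\E$ is \emph{one-way} if $(v,u)\notin\E$. Crossing edges are always one-way.

\subsection{Classical Scaffolds}

We first describe the decompositions of an arbitrary state $H$. For $u,v\in V(H)$, draw an arrow from $u$ to $v$ if $(u,v)\in\E$, or if either of $(u,v)$ and $(v,u)$ belongs to exactly one of $E(H)$ and $\E$. Write $H[U]$ for the subgraph of $H$ induced on $U$. By the definition of composition, the decompositions of $H[U]$ are exactly the $H[A]\at H[B]$ for which $U=A\sqcup B$, some arrow runs from $A$ to $B$, and none runs back.

Let $P$ be the poset of strongly connected components of the arrows, ordered by reachability. Identify a convex subset $U\subseteq P$ with the subgraph of $H$ that it induces. A path of arrows between vertices of $U$ stays in $U$. So the decompositions of $U$ are the partitions $U=A\sqcup B$ in which $B$ is an up-set of $U$ and $a<b$ for some $a\in A$ and $b\in B$. Both parts are convex, and by admissibility they are states if $U$ is. In particular, such a state $U$ satisfies $\delta_1$ iff it is not an antichain.

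Call such a state a \emph{star} if it has the form $\{r\}\cup D$, where $D$ is a non-empty antichain lying above $r$. For $S\subseteq D$, put $\hat S=\{r\}\cup S$. The decompositions of $\hat S$ are exactly
\begin{equation}\label{eq:star}
\hat S=\widehat{S\setminus B}\at B\qquad(\emptyset\ne B\subseteq S).
\end{equation}
Hence all these graphs are states, and $\hat S\vDash\delta_n$ iff $|S|\ge n$.

\begin{lem}\label{lem:classical}
One can compute a formula $\chi_\Sigma$ with the following properties. If $\Sigma$ has a (finite) model, then $\chi_\Sigma$ fails on a (finite) full classical scaffold. If $\chi_\Sigma$ fails on any (finite) classical scaffold, then $\Sigma$ has a (finite) model.
\end{lem}
\begin{proof}
Take variables $b_i,c_i,p_\alpha$, and define
\begin{gather*}
\Box_J\varphi=\varphi\wedge\neg\Bigl(\neg\varphi\lay\bigwedge_{j\in J}\neg b_j\Bigr),\qquad \Diamond^*\varphi=\varphi\vee\Diamond\varphi,\\
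a_i=\Diamond^*(\delta_1\wedge\neg\delta_2\wedge c_i),\qquad a_I=\bigwedge_{i\in I}a_i,\qquad
t_\alpha=\Diamond^*(a_{I_\alpha}\wedge\neg\delta_{|I_\alpha|+1}\wedge p_\alpha).
\end{gather*}
Let $\psi^\circ$ be $\psi$ with each atom $\alpha$ replaced by $t_\alpha$. Let $\Gamma$ be the conjunction of:
\begin{itemize}
\item[(A1)] $\Box_\emptyset\bigl(\delta_1\wedge\neg\delta_2\to\bigvee_i(c_i\wedge\bigwedge_{j\ne i}\neg c_j)\bigr)$;
\item[(A2)] $\Box_\emptyset\bigl(a_i\leftrightarrow(\neg\delta_1\lay b_i)\bigr)$, for each $i$;
\item[(A3)] $\Box_J\bigl(a_I\to\Diamond^*(a_{[k]}\wedge\neg\delta_{k+1}\wedge\psi^\circ)\bigr)$, for each sentence $\forall x_I\exists x_J\,\psi$;
\item[(A4)] $\Box_{\{3\}}\bigl(\neg t_{\alpha_{12}}\to\neg\Box_{\{1,2\}}(a_3\to t_{\alpha_{13}}\vee t_{\alpha_{23}})\bigr)$.
\end{itemize}
We evaluate these at a star $\hat D$, using \eqref{eq:star}. Formula (A1) says that the sets $D_i=\{d:\widehat{\{d\}}\vDash c_i\}$ divide $D$ into sorts. Declare $\alpha$ true of an $I_\alpha$-tuple $T$ iff $\hat T\vDash p_\alpha$. Then $\hat S\vDash a_i$ iff $S$ meets $D_i$, and $\hat S\vDash t_\alpha$ iff $S$ contains a tuple of which $\alpha$ is true. Formula (A2) says that a non-empty $B\subseteq D$ satisfies $b_i$ iff it meets $D_i$. Given this, $\hat S\vDash\Box_J\varphi$ iff $\hat S'\vDash\varphi$ whenever $S\cap D_J\subseteq S'\subseteq S$.

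So (A3) says that for every $I$-tuple $T$, the set $T\cup D_J$ contains a $[k]$-tuple of which $\psi$ is true. This is the sentence $\forall x_I\exists x_J\,\psi$. Likewise, (A4) says that each free subset of $D_1\cup D_2$ extends to a free set meeting $D_3$, which is (Sep). Thus a star satisfying $\Gamma$ carries a model of $\Sigma$, and every model of $\Sigma$ on $D$ determines a valuation under which $\hat D\vDash\Gamma$.

It remains to force the presence of a star. Let $\chi_\Sigma$ be the negation of
\[
\Xi=\delta_1\wedge\neg(\neg\delta_1\lay\neg\delta_1)\wedge\neg\bigl(\top\lay(\delta_1\wedge(\theta\vee\neg\Gamma))\bigr).
\]
Suppose that a state with poset $P$ satisfies $\Xi$. Then $P$ is not an antichain. If it had no three-element chain, its non-maximal and maximal elements would give a decomposition into two antichains, contrary to the second conjunct. So there is a chain $r_0<r<d$. Put $D=\{x:x>r\}$. Then $\{r\}\cup D$ is a right factor of $P$ satisfying $\delta_1$, so it satisfies $\neg\theta$ and $\Gamma$. As it equals $\{r\}\at D$, the failure of $\theta$ makes $D$ an antichain. We have found a star satisfying $\Gamma$.

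Conversely, given a model $D$ of $\Sigma$, take the graph with edges $(r_0,r)$ and $(r,d)$ for $d\in D$, all in $\E$. In its full scaffold, choose a valuation with $\hat D\vDash\Gamma$. The right factors of the whole graph are $\hat D$ and the non-empty subsets of $D$. Of these only $\hat D$ satisfies $\delta_1$, and it refutes $\theta$. In every decomposition one factor satisfies $\delta_1$. So the whole graph satisfies $\Xi$. Both directions preserve finiteness.
\end{proof}

\subsection{Full Subgraph Scaffolds}

Here there is no Boolean negation with which to fix the shape of the graph. We use its one-way edges as individuals instead. In a full subgraph scaffold, let $D$ be the set of one-way edges. For $S\subseteq D$, let $H_S$ be $\G$ with the edges in $D\setminus S$ deleted, and write $S\vDash\varphi$ for $H_S\vDash\varphi$. The states above $H_\emptyset$ are exactly the $H_S$.

\begin{lem}\label{lem:support}
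In a full subgraph scaffold, under any valuation:
\begin{enumerate}
\item a subgraph satisfies $\delta_1$ iff it has a one-way edge, and $S\vDash\delta_n$ implies $|S|\ge n$;
\item if $S\vDash\theta$, then some finite subset of $S$ satisfies $\theta$;
\item if $S\vDash\Diamond\varphi$, then there is $S'\subsetneq S$ such that $S'\vDash\varphi$ and, for all $n$, $S'\vDash\delta_n$ implies $S\vDash\delta_{n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because every composition has a crossing edge, and every one-way edge $(u,v)$ gives a composition $\{u\}\at\{v\}$.

Let $\eta$ be built from $\top$ by $\lay$. We claim that if $H\vDash\eta$, then there is a finite $F\subseteq E(H)\cap D$ such that every subgraph containing the edges $F$ satisfies $\eta$. For $\top$, take $F=\emptyset$. For $\eta_1\lay\eta_2$, take a witness $K\at L\subseteq H$ with a crossing edge $(u,v)$, and take sets $F_1,F_2$ for $K,L$. Let $K_0$ consist of $F_1$, its endpoints and $u$. Let $L_0$ consist of $F_2$, its endpoints and $v$. Then $K_0\at L_0$ is a finite subgraph of $H$ satisfying $\eta$. All its edges are one-way and it has no isolated vertex, so its edge set serves as $F$.

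The claim gives (2). For (3), let $K\at L\subseteq H_S$ with $K\vDash\varphi$, and put $S'=E(K)\cap D$. Then $K\subseteq H_{S'}$, and a crossing edge lies in $S\setminus S'$. If $S'\vDash\delta_n$, then $K\vDash\delta_n$ by the claim, so $S\vDash\delta_{n+1}$.
\end{proof}

\begin{lem}\label{lem:subgraph}
One can compute a formula $\chi_\Sigma$ that fails on a (finite) full subgraph scaffold iff $\Sigma$ has a (finite) model.
\end{lem}
\begin{proof}
Take variables $a_i$ for the sorts and $t_\ell$ for the literals, and put $a_I=\bigwedge_{i\in I}a_i$. Let $\psi^-$ be the negation normal form of $\neg\psi$ with each literal $\ell$ replaced by $t_\ell$. Put $\chi_\Sigma=\Gamma\to\delta_1$, where $\Gamma$ is the conjunction of:
\begin{itemize}
\item[(B1)] $\delta_1\leftrightarrow\bigvee_i a_i$, and $a_i\wedge a_j\to\Diamond a_i$ for $i\ne j$;
\item[(B2)] $a_{I_\ell}\leftrightarrow t_\ell\vee t_{\bar\ell}$ and $t_\ell\wedge t_{\bar\ell}\to\Diamond t_\ell$, for each literal $\ell$;
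\item[(B3)] $a_I\wedge(a_J\to\psi^-\vee\delta_{k+1})\to\delta_{|I|+1}$, for each sentence $\forall x_I\exists x_J\,\psi$;
\item[(B4)] $\theta\leftrightarrow t_{\alpha_{12}}\vee t_{\alpha_{13}}\vee t_{\alpha_{23}}\vee(a_3\wedge a_4)\vee(a_3\wedge a_5)\vee(a_4\wedge a_5)$;
\item[(B5)] $(a_3\to\theta)\to\theta\vee a_4\vee a_5$.
\end{itemize}
Call a subset of a sorted structure \emph{good} if it is free and meets at most one of $D_3,D_4,D_5$. A set is good iff all its two-element subsets are.

\smallskip\noindent\emph{From a model to a graph.}
Let $D$ be a model of $\Sigma$. For each $d\in D$, take vertices $u_d,v_d$ and the edge $(u_d,v_d)$, which we identify with $d$. For distinct $d,e$ with $\{d,e\}$ good, add both $(u_d,u_e)$ and $(u_e,u_d)$. Put all edges in $\E$, so that the one-way edges are the elements of $D$. Let $H\vDash a_i$ iff $E(H)$ meets $D_i$, and let $H\vDash t_\ell$ iff $E(H)$ contains a tuple of which $\ell$ is true.

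If $d\in E(H)$, then $H=(H-v_d)\at\{v_d\}$, and the left factor loses only the edge $d$. This gives (B1) and (B2), and shows that $S\vDash\delta_n$ iff $|S|\ge n$. For (B3), a set satisfying $a_I$ but not $\delta_{|I|+1}$ is an $I$-tuple. It extends to a $[k]$-tuple of which $\psi$ is true, and that tuple refutes $a_J\to\psi^-\vee\delta_{k+1}$.

Next, $S\vDash\theta$ iff $S$ is not good. Indeed, if $K\at L\subseteq H_S$ has a crossing edge $d$ and $L$ has a one-way edge $e$, then $(u_e,u_d)\notin\E$, so $\{d,e\}$ is not good. Conversely, if $\{d,e\}\subseteq S$ is not good, compose $\{u_d\}$ with the graph consisting of $v_d$ and the edge $e$. This gives (B4). By (Sep), a good set missing $D_4\cup D_5$ extends to a good set meeting $D_3$, which gives (B5). Hence $H_\emptyset$ satisfies $\Gamma$ and refutes $\delta_1$.

\smallskip\noindent\emph{From a graph to a model.}
A subgraph that satisfies $\Gamma$ and refutes $\delta_1$ lies in $H_\emptyset$. So if $\chi_\Sigma$ fails, then every set $S\subseteq D$ of one-way edges satisfies $\Gamma$. By (B1) and Lemma~\ref{lem:support}, $\emptyset$ satisfies no $a_i$ and each singleton satisfies exactly one. This divides $D$ into sorts, and any set meeting $D_i$ satisfies $a_i$. Call $S$ \emph{small} if it refutes some $\delta_n$. Finite sets are small.

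\emph{Claim 1. A small set satisfying $a_i$ meets $D_i$.} Suppose $S$ satisfies $a_i$ and misses $D_i$. It is non-empty, so it satisfies some other $a_j$, and hence $\Diamond a_i$. The subset $S'$ given by Lemma~\ref{lem:support}(3) again satisfies $a_i$ and misses $D_i$. By induction on $n$, all such sets satisfy $\delta_n$, so none is small.

An $I_\ell$-tuple satisfies $t_\ell$ or $t_{\bar\ell}$, by (B2). It cannot satisfy both, for then a proper subset would satisfy $t_\ell$, and so $a_{I_\ell}$, contrary to Claim~1. Declare $\ell$ true of the tuple iff it satisfies $t_\ell$.

\emph{Claim 2. A finite set satisfies $t_\ell$ iff it contains a tuple of which $\ell$ is true.} One direction is persistence. For the other, take a minimal subset $S$ satisfying $t_\ell$. By (B2) and Claim~1, it contains an $I_\ell$-tuple $T$. If $T\vDash t_{\bar\ell}$, then $S\vDash\Diamond t_\ell$, contradicting minimality. So $T\vDash t_\ell$.

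Consider a sentence $\forall x_I\exists x_J\,\psi$ and an $I$-tuple $T$. By (B3), some $S\supseteq T$ satisfies $a_J$ and refutes both $\psi^-$ and $\delta_{k+1}$. By Claim~1, $S$ contains a $[k]$-tuple extending $T$. That tuple refutes $\psi^-$, so $\psi$ is true of it by Claim~2. Thus the sentences hold, and all sorts are non-empty.

By (B4) and the two claims, a finite set refutes $\theta$ iff it is good. By Lemma~\ref{lem:support}(2), the same holds for all sets. Now let $S\subseteq D_1\cup D_2$ be free, and choose $z_4\in D_4$ and $z_5\in D_5$. These serve as tests, because Claim~1 need not apply to $S$. The set $S\cup\{z_5\}$ is good and satisfies $a_5$, so it refutes $a_4$ by (B4). Hence $S\nvDash a_4$, and similarly $S\nvDash a_5$. By (B5), some good $S'\supseteq S$ satisfies $a_3$. By (B4), $S'$ misses $D_4\cup D_5$ and $S'\cup\{z_4\}\vDash\theta$. The latter set is therefore free but not good, so $S'$ has an element $s\in D_3$. Then $S\cup\{s\}$ is free, proving (Sep).

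Both directions preserve finiteness.
\end{proof}

\subsection{Full Supergraph Scaffolds}

Formulae are now inherited by subgraphs. For a one-way edge $(u,v)$, call $u$ a \emph{tail} and $v$ a \emph{head}. In a full supergraph scaffold, $\epsilon_t=\top\gimp\bot$ holds at $H$ iff $V(H)$ contains no tail, and $\epsilon_h=\top\limp\bot$ holds iff $V(H)$ contains no head. We use heads as individuals. With $\epsilon_h$ in the role of falsum, sets of heads form frames of the kind studied in \cite{AK26,Paw26}.

\begin{lem}\label{lem:supergraph}
One can compute a formula $\chi_\Sigma$ that fails on a (finite) full supergraph scaffold iff $\Sigma$ has a (finite) model.
\end{lem}
\begin{proof}
Take variables $c_i,m_i,p_\alpha$, and define
\begin{gather*}
\nu_i=c_i\to\epsilon_h,\qquad \nu_I=\bigvee_{i\in I}\nu_i,\qquad \mu_j=\Bigl(\bigwedge_{i\ne j}\nu_i\Bigr)\to m_j,\\
e_{\neg\alpha}=p_\alpha\to\nu_{I_\alpha},\qquad e_\alpha=e_{\neg\alpha}\to\nu_{I_\alpha},\qquad
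\mathit{free}=e_{\neg\alpha_{12}}\wedge e_{\neg\alpha_{13}}\wedge e_{\neg\alpha_{23}}.
\end{gather*}
Let $\psi^+$ be the negation normal form of $\psi$ with each literal $\ell$ replaced by $e_\ell$. Let $\Gamma$ be the conjunction of:
\begin{itemize}
\item[(C1)] $\bigl(\bigwedge_i\nu_i\bigr)\to\epsilon_h$, and $c_i\wedge c_j\to\epsilon_h$ for $i\ne j$;
\item[(C2)] $(\psi^+\to\nu_{[k]})\to\nu_I\vee\bigvee_{j\in J}\mu_j$, for each sentence $\forall x_I\exists x_J\,\psi$;
\item[(C3)] $\mathit{free}\wedge\nu_3\to\bigl((\epsilon_h\wedge(\nu_3\gimp\bot))\lay(\epsilon_t\wedge\mathit{free})\bigr)$.
\end{itemize}
Finally, put
\[
\chi_\Sigma=\Bigl(\epsilon_h\wedge(\top\gimp\Gamma)\wedge\bigwedge_j\bigl((\top\gimp\mu_j)\to\epsilon_t\bigr)\Bigr)\to\epsilon_t .
\]

By persistence, $H\vDash\nu_i$ iff no head $v$ in $H$ has $\{v\}\vDash c_i$. So if a subgraph $H^*$ satisfies (C1), its set $D$ of heads is divided into sorts $D_i=\{v\in D:\{v\}\vDash c_i\}$. Declare $\alpha$ true of an $I_\alpha$-tuple $T$ iff $T\vDash p_\alpha$. For $H\subseteq H^*$ and non-empty $I$, persistence gives
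\begin{equation}\label{eq:tuples}
H\vDash\varphi\to\nu_I\quad\text{iff}\quad\text{no $I$-tuple contained in $V(H)$ satisfies }\varphi .
\end{equation}
Hence $H\vDash e_\ell$ iff $\ell$ is true of every $I_\ell$-tuple in $V(H)$. It follows that $H\vDash\mathit{free}$ iff $V(H)\cap D$ is free, and that a $[k]$-tuple satisfies $\psi^+$ iff $\psi$ is true of it.

\smallskip\noindent\emph{From a model to a graph.}
Given a model $D$, add two vertices $r,r'$. Take the edges $(r,r')$, $(r',r)$, $(r',d)$ for $d\in D$, and $(r,s)$ for $s\in D_3$, all in $\E$. The heads are the elements of $D$, and the tails are $r$ and $r'$. Let $H\vDash c_i$ iff $V(H)\cap D\subseteq D_i$; let $H\vDash m_j$ iff $D_j\not\subseteq V(H)$; and let $H\vDash p_\alpha$ iff $\alpha$ is true of all $I_\alpha$-tuples in $V(H)$. Then $\mu_j$ is equivalent to $m_j$.

Put $H^*=\{r\}\at D$. It satisfies (C1), and the sorted structure defined above is $D$ itself. A subgraph refuting the conclusion of (C2) contains an $I$-tuple and all of $D_J$, so it refutes the premiss by \eqref{eq:tuples}. For (C3), note that $\{r\}\at K$ is defined iff $K$ is a subset of $D$ meeting $D_3$. Thus $\{r\}\vDash\epsilon_h\wedge(\nu_3\gimp\bot)$. If $H\subseteq H^*$ has a free set $S$ of heads that misses $D_3$, then (Sep) gives $s\in D_3$ with $S\cup\{s\}$ free, and $H\subseteq\{r\}\at(S\cup\{s\})$. So $H^*\vDash\Gamma$. Since $H^*$ contains every $\{r\}\at K$ and refutes every $\mu_j$, the state $\{r\}$ refutes $\chi_\Sigma$.

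\smallskip\noindent\emph{From a graph to a model.}
If $\chi_\Sigma$ fails, then there is a tail $r$ such that $\{r\}$ satisfies its antecedent. In particular, $r$ is not a head. Let $K^*$ be the subgraph of $\G$ induced on the vertices $v\ne r$ with $(v,r)\notin\E$. Then $H^*=\{r\}\at K^*$ is defined and contains every $\{r\}\at K$. So $H^*$ satisfies $\Gamma$ and refutes every $\mu_j$. Let $D$ be the sorted structure on its heads.

Consider a sentence $\forall x_I\exists x_J\,\psi$ and an $I$-tuple $T$. Obtain $H$ from $H^*$ by deleting the vertices in $D_I\setminus T$. For $j\in J$, a subgraph witnessing $H^*\nvDash\mu_j$ has heads only in $D_j$, and so lies in $H$. Hence $H$ refutes the conclusion of (C2), and therefore its premiss. By \eqref{eq:tuples}, $H$ contains a $[k]$-tuple of which $\psi$ is true. This tuple necessarily extends $T$.

For (Sep), let $S\subseteq D_1\cup D_2$ be free. Applying (C3) to the edgeless graph $S\cup\{r\}$, we get $S\cup\{r\}\subseteq K\at L$ with $K\vDash\epsilon_h\wedge(\nu_3\gimp\bot)$ and $L\vDash\epsilon_t\wedge\mathit{free}$. As $K$ has no heads and $L$ has no tails, $S\subseteq V(L)$ and $r\in V(K)$. The latter gives $L\subseteq K^*$. Since $K\at L$ is defined, $L\nvDash\nu_3$, so $L$ contains some $s\in D_3$. As $L\vDash\mathit{free}$, the set $S\cup\{s\}$ is free.

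Both directions preserve finiteness.
\end{proof}

The three reductions give the remaining entries of Figure~\ref{fig:results}.

\begin{thm}[Degrees of Undecidability]\label{thm:degree}
Let $\mathcal K$ be any of the following classes: classical scaffolds, full classical scaffolds, full subgraph scaffolds, or full supergraph scaffolds.
\begin{enumerate}
\item Validity on $\mathcal K$ is many-one equivalent to validity in full second-order logic.
\item Validity on the finite members of $\mathcal K$ is $\Pi^0_1$-complete.
\end{enumerate}
Hence no proof system with a recursively enumerable set of theorems is sound and complete for $\mathcal K$, or for its finite members.
\end{thm}
\begin{proof}
Given a second-order sentence $\sigma$, apply Lemma~\ref{lem:normal} to $\neg\sigma$, and then Lemma \ref{lem:classical}, \ref{lem:subgraph} or \ref{lem:supergraph}. The resulting formula is valid on $\mathcal K$ iff $\sigma$ is valid. It is valid on the finite members of $\mathcal K$ iff $\sigma$ holds in all finite structures. The latter problem is $\Pi^0_1$-hard already for first-order $\sigma$, by Trakhtenbrot's theorem \cite{Tra50}. Finite countermodels can be enumerated and checked, so (2) follows.

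For the converse reduction in (1), represent a scaffold with a valuation as a structure whose elements are the vertices, edges and subgraphs of $\G$. Give it relations for incidence, membership, $\E$, $X$, $\preccurlyeq$ and the variables of the formula in question. One second-order sentence says that the elements of the third kind represent the subgraphs, each exactly once. Given this, composition, membership of the scaffold in $\mathcal K$, persistence of the valuation and satisfaction of a fixed formula are all first-order definable. So validity of the formula is expressed by validity of a second-order sentence computed from it.

A $\Pi^0_1$-hard set is not recursively enumerable. Second-order validity is $\Pi^0_1$-hard, since finiteness is second-order definable. This gives the last assertion.
\end{proof}

\section{Conclusions \& Further Work}\label{sec:concl}

We have classified the logics of layered graphs for arbitrary preorders, for the two canonical orders and for equality. The results clarify the role of admissible sets. They are unnecessary for completeness when the preorder is arbitrary, but they are what makes an axiomatization possible once the order is the subgraph or supergraph relation. In the classical case they do not suffice. For modelling with finite graphs, $\IWL$ and $\IS$ offer complete reasoning in the same complexity class as intuitionistic propositional logic.

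Several questions remain. We have not treated the layering preorder, also considered in \cite{DP18}, which is generated by definedness of composition. Our countermodels for the canonical orders use subgraphs that are not induced, and it would be useful to know the logics of admissible sets of induced subgraphs. Finally, one could ask whether Lemma~\ref{lem:extension} can be adapted to give graph completeness theorems for predicate ILGL.

\begin{thebibliography}{99}

\bibitem{AK26} R. N. Almeida and S. B. Knudstorp. Medvedev logic is undecidable. arXiv:2609.13359, 2026.

\bibitem{BRV01} P. Blackburn, M. de Rijke, and Y. Venema. \emph{Modal Logic}. CUP, 2001.

\bibitem{BK14} J. Brotherston and M. Kanovich. Undecidability of propositional separation logic and its neighbours. \emph{J. ACM}, 61(2), 2014.

\bibitem{CKS81} A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. \emph{J. ACM}, 28(1):114--133, 1981.

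\bibitem{CMP14} M. Collinson, K. McDonald, and D. Pym. A substructural logic for layered graphs. \emph{J. Log. Comp.}, 24(4):953--988, 2014.

\bibitem{DP18} S. Docherty and D. Pym. Intuitionistic layered graph logic: semantics and proof theory. \emph{Log. Meth. Comp. Sci.}, 14(4:11), 2018. arXiv:1702.05795.

\bibitem{DP19} S. Docherty and D. Pym. Stone-type dualities for separation logics. \emph{Log. Meth. Comp. Sci.}, 15(1:27), 2019.

\bibitem{GJKR26} N. Galatos, P. Jipsen, S. B. Knudstorp, and R. Ramanayake. The logic of bunched implications is undecidable. arXiv:2603.01595, 2026.

\bibitem{Hin55} J. Hintikka. Reductions in the theory of types. \emph{Acta Philosophica Fennica}, 8, 1955.

\bibitem{KR04} V. Kuncak and M. Rinard. On spatial conjunction as second-order logic. arXiv:cs/0410073, 2004.

\bibitem{Lad77} R. E. Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM J. Comput.}, 6(3):467--480, 1977.

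\bibitem{LM16} Z. Lin and M. Ma. On the complexity of the equational theory of residuated Boolean algebras. In \emph{Proc. WoLLIC 2016}, Springer, 2016.

\bibitem{Paw26} P. Pawlowski. Medvedev logic is not decidable. It is $\Pi^0_1$-complete. Who would have guessed? arXiv:2609.11576, 2026.

\bibitem{Pla25} P. P\l{}aczek. Complexity of nonassociative Lambek calculus with classical and intuitionistic logic. \emph{Bull. Sect. Log.}, 54(4):577--605, 2025.

\bibitem{Sta79} R. Statman. Intuitionistic propositional logic is polynomial-space complete. \emph{Theor. Comp. Sci.}, 9(1):67--72, 1979.

\bibitem{Tra50} B. A. Trakhtenbrot. The impossibility of an algorithm for the decision problem on finite classes. \emph{Dokl. Akad. Nauk SSSR}, 70:569--572, 1950.

\bibitem{VZ19} A. Visser and J. Zoethout. Provability logic and the completeness principle. \emph{Ann. Pure Appl. Log.}, 170(6):718--753, 2019.

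\end{thebibliography}
\end{document}
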